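# Short proofs of confluence for λ-calculus with conditional rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanqui, Kirchner and Riba proved that a confluent first-order conditional rewrite system stays confluent when β-reduction is added, both to the rewrite relation and to the evaluation of conditions. Their result has two cases: weakly β-normalizing terms, and left-linear semi-closed rules. We derive each case by a short argument from one commutation lemma. The first proof needs no reduction strategy or normalization theorem. The second needs no postponement theory for λ-terms, and it removes the arity restriction on terms, giving confluence on all untyped terms. The same lemma yields the other confluence theorems of their paper. All proofs are self-contained.

## 1. Definitions and results

### Terms and rules

Let $\Lambda$ be the set of untyped λ-terms with curried function symbols, modulo α-conversion. Application is binary, so $f\,t_1\dots t_j$ is a subterm of $f\,t_1\dots t_k$ for $j\le k$. *Algebraic* terms are given by $p::=x\mid f\,p_1\dots p_k$, with $k\ge0$.

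We write $\twoheadrightarrow$ for reduction in zero or more steps, $\downarrow$ for joinability, and $=_\beta$ for β-convertibility. Relations extend pointwise to substitutions. Relations $P$ and $Q$ *commute* if $t\twoheadrightarrow_P u$ and $t\twoheadrightarrow_Q v$ imply $u\twoheadrightarrow_Q w$ and $v\twoheadrightarrow_P w$ for some $w$. A relation is *confluent on $S$* if any two reducts of a term of $S$ are joinable.

Fix a set $\mathcal R$ of rules, no two of which are renamings of each other, of the form
$$\rho:\quad d_1=c_1\wedge\dots\wedge d_n=c_n\ \supset\ l\to r .$$
Here $l$ is algebraic, is not a variable, and contains every free variable of the rule.

An *instance* is a pair $(\rho,\sigma)$, where $\sigma$ is a substitution on the variables of $l$. A set $P$ of instances generates the steps $C[l\sigma]\to_P C[r\sigma]$, for $(\rho,\sigma)\in P$ and any context $C$. Put $R_0=B_0=\emptyset$ and
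$$
\begin{aligned}
R_{i+1}&=\{(\rho,\sigma): d\sigma\downarrow_{R_i}c\sigma\text{ for every condition }d=c\text{ of }\rho\},\\
B_{i+1}&=\{(\rho,\sigma): d\sigma\downarrow_{\beta\cup B_i}c\sigma\text{ for every condition }d=c\text{ of }\rho\}.
\end{aligned}
$$
By induction, these sets increase with $i$ and satisfy $R_i\subseteq B_i$. They are also *closed under substitution*: with $(\rho,\sigma)$ they contain every $(\rho,\sigma\theta)$. Let $R=\bigcup_i R_i$ and $B=\bigcup_i B_i$. These give the relations written $\to_{\mathcal R}$ and $\to_{\mathcal R(\beta)}$ in [1].

The system $\mathcal R$ is *left-linear* if no left-hand side repeats a variable. It is *semi-closed* if the right side $c$ of every condition is closed and λ-free.

Fix an arity $\operatorname{ar}(f)\in\mathbb N$ for each symbol $f$.

- A term *respects arities* if it has no subterm $f\,t_1\dots t_k$ with $k>\operatorname{ar}(f)$.
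- A term is *first-order* if it is algebraic and respects arities.
- $\mathcal R$ is *first-order* if all its terms $l,r,d,c$ are first-order and each $l$ has the form $f\,l_1\dots l_{\operatorname{ar}(f)}$. In [1] this reads "$\mathcal R$ is algebraic and respects the arity".
- $N$ is the set of β-normal terms that respect arities, and $\mathcal{AN}$ is the set of terms that β-reduce into $N$.
- A set of terms is *admissible* if it is closed under subterms, under β-reduction, and under unconditional rewriting by $l\to r$ and $l\to d_1,\dots,l\to d_n$, for every rule. In particular, $\Lambda$ is admissible.

### The main result

Preservation of confluence has the following two cases.

**Theorem 1.** Let $\mathcal R$ be first-order. If $R$ is confluent on $N$ (in particular, if it is confluent on $\mathcal{AN}$), then $\beta\cup R$ and $\beta\cup B$ are confluent on $\mathcal{AN}$.

**Theorem 2.** Let $\mathcal R$ be first-order, left-linear and semi-closed. If $R$ is confluent on an admissible set $S$, then so is $\beta\cup B$. In particular, if $R$ is confluent, then $\beta\cup B$ is confluent on all terms.

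We also prove the remaining confluence theorems of [1].

**Theorem 3.** Let $\mathcal R$ be left-linear and semi-closed. Suppose that every $R$-reduct of the right side of a condition is β-normal. Then $R$ commutes with β. Consequently, if $R$ is confluent on an admissible set, then so is $\beta\cup R$.

The supposition holds if all right-hand sides $r$ are λ-free. It also holds if all right sides $c$ are $R$-normal.

Call $\mathcal R$ *orthonormal* if:

1. it is left-linear;
2. the right side of every condition is a closed β-normal form containing no head symbol of a left-hand side;
3. every critical pair has two conditions $e=c$ and $e=c'$ with $c\ne c'$.

As usual, a critical pair arises from two rules, renamed apart, when one left-hand side unifies with a non-variable subterm of the other. The root overlap of a rule with itself is excluded. The conditions of the pair are those of both rules, instantiated by the most general unifier.

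**Theorem 4.** If $\mathcal R$ is orthonormal, then $\beta\cup B_i$ commutes with $\beta\cup B_j$ for all $i,j$. That is, $\beta\cup B$ is shallow confluent.

### Previous work

For unconditional rules, preservation of confluence is due to Müller [8] in the left-linear case and to Dougherty [3] for strongly β-normalizing terms. For conditional rules, the best results and the only proofs I know are those of Blanqui, Kirchner and Riba [1]. Later work such as [4] gives critical-pair criteria under different hypotheses.

| Here | In [1] | Tools of the proof in [1] |
|---|---|---|
| Theorem 1 | Theorems 4.15, 5.12 | The leftmost normalization theorem, a well-founded order derived from it, commutation with head reduction, two projection lemmas (4.10, 4.12–4.14, 5.11) |
| Theorem 2 | Theorem 5.10, only when every term of $S$ respects arities | Commutation with β, two strengthened diamond properties, postponement in several stages, a projection lemma (5.3, 5.4, 5.6, 5.7, 5.9) |
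| Theorem 3 | Theorems 4.6, 4.7 | Commutation with parallel β-reduction (4.4, 4.5) |
| Theorem 4 | Theorem 6.7 | A further commutation lemma and two parallel-moves lemmas (6.4–6.6) |

### What is new

- **A short proof of Theorem 1.** We linearize the rules and close their instances under β-conversion. The resulting relation commutes with β, and on $N$ its steps are ordinary $R$-steps. Thus the non-linear theorem follows from left-linear commutation.
- **A short proof of Theorem 2, with a stronger conclusion.** The β-steps needed to check a condition can be done in advance, inside the matching substitution. This takes one induction with two cases. The "conditionally stable" sets of [1] are exactly the admissible sets whose terms all respect arities. We drop that last requirement, so $S=\Lambda$ is allowed.

Conditional linearization is an idea of Klop and de Vrijer [6, 11], who used it to prove uniqueness of normal forms. Splitting a term into a cap and aliens comes from Toyama's modularity theorem [10, 5]. Lemma 5 is the classical Tait–Martin-Löf argument; compare [9, 7]. Theorems 3 and 4 use the inductions on levels from [1, 2], and are shorter here only because they share Lemma 5. No cited result is assumed below.

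## 2. The commutation lemma

A *linear system* is a substitution-closed set of instances of left-linear rules, taken with or without β-reduction. For linear systems $P$ and $Q$:

- $P$ is *stable under* $Q$ if $(\rho,\sigma)\in P$ and $\sigma\twoheadrightarrow_Q\sigma'$ imply $(\rho,\sigma')\in P$.
- An *overlap* consists of an instance $(\rho,\sigma)$ of one system and an instance $(\rho',\tau)$ of the other such that $(l|_q)\sigma=l'\tau$ for a non-variable position $q$ of $l$. The case where $q$ is the root and $\rho=\rho'$ is excluded.

**Lemma 5.** Two linear systems that are stable under each other and have no overlap commute.

*Proof.* For each system, define parallel reduction $\Rightarrow$ inductively.

- **(i)** $x\Rightarrow x$ and $f\Rightarrow f$. If $m\Rightarrow m'$ and $n\Rightarrow n'$, then $\lambda x.m\Rightarrow\lambda x.m'$ and $mn\Rightarrow m'n'$.
- **(ii)** If the system includes β, and $m\Rightarrow m'$ and $n\Rightarrow n'$, then $(\lambda x.m)n\Rightarrow m'[n'/x]$.
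- **(iii)** If $(\rho,\sigma)$ is in the system and $\sigma\Rightarrow\sigma'$, then $l\sigma\Rightarrow r\sigma'$.

The relation $\Rightarrow$ is reflexive and lies between $\to$ and $\twoheadrightarrow$. Induction on the derivation of $t\Rightarrow t'$ shows that
$$t\Rightarrow t'\ \text{ and }\ \theta\Rightarrow\theta'\quad\text{imply}\quad t\theta\Rightarrow t'\theta'.\tag{1}$$
For clause (ii), use $(m'[n'/x])\theta'=(m'\theta')[n'\theta'/x]$ with $x$ fresh. For clause (iii), use closure under substitution.

Let the systems be $P$ and $Q$. By tiling, it suffices to show that $t\Rightarrow_P u$ and $t\Rightarrow_Q v$ imply $u\Rightarrow_Q w$ and $v\Rightarrow_P w$ for some $w$. We use induction on the size of $t$.

*Case 1: one derivation ends with (iii).* By symmetry, say $t=l\sigma$ and $u=r\sigma_1$, with $(\rho,\sigma)\in P$ and $\sigma\Rightarrow_P\sigma_1$.

If the other derivation also ends with (iii), it uses the same instance, because there is no overlap. Then $v=r\sigma_2$ with $\sigma\Rightarrow_Q\sigma_2$.

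Otherwise it uses only (i) at the non-variable positions of $l$. Indeed, (ii) is impossible there because $l$ is algebraic, and (iii) would give an overlap. As $l$ is linear, $v=l\sigma_2$ with $\sigma\Rightarrow_Q\sigma_2$. By stability, $(\rho,\sigma_2)\in P$.

The values of $\sigma$ are proper subterms of $t$, so induction gives $\sigma_3$ with $\sigma_1\Rightarrow_Q\sigma_3$ and $\sigma_2\Rightarrow_P\sigma_3$. Take $w=r\sigma_3$. Then $u\Rightarrow_Q w$ by (1), and $v\Rightarrow_P w$ by (1) or (iii).

*Case 2: neither ends with (iii), and one ends with (ii).* Say $t=(\lambda x.m)n$ and $u=m_1[n_1/x]$, with $(m,n)\Rightarrow_P(m_1,n_1)$. Then $v$ is $m_2[n_2/x]$ or $(\lambda x.m_2)n_2$, with $(m,n)\Rightarrow_Q(m_2,n_2)$. Induction closes these two peaks at some $(m_3,n_3)$. Take $w=m_3[n_3/x]$. Then $u\Rightarrow_Q w$ by (1), and $v\Rightarrow_P w$ by (1) or (ii).

*Case 3: both end with (i).* Apply the induction hypothesis to the immediate subterms. ∎

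The system consisting of β alone has no instances. Hence **every linear system that is stable under β commutes with β**. In particular, β is confluent. We write $\operatorname{nf}(t)$ for the unique β-normal form of $t$, when it exists.

## 3. Proof of Theorem 1

Let $\mathcal R$ be first-order. The set $N$ is closed under subterms and has two further properties.

**(N1)** If $p$ is first-order and $\sigma$ has values in $N$, then $p\sigma\in N$. This is immediate by induction on $p$.

**(N2)** If $C[f\,t_1\dots t_{\operatorname{ar}(f)}]\in N$ and $s\in N$, then $C[s]\in N$. The hole is not the function part of an application, since $f$ would then have too many arguments. So filling it creates neither a β-redex nor an over-applied symbol.

**Lemma 6.** If $t\in\mathcal{AN}$ and $t\twoheadrightarrow_{\beta\cup B_i}u$, then $u\in\mathcal{AN}$ and $\operatorname{nf}(t)\twoheadrightarrow_{R_i}\operatorname{nf}(u)$.

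*Proof.* We use induction on $i$. A β-step does not change the normal form. This settles $i=0$, and reduces the induction step to the case of a single step $t\to_{B_{i+1}}u$.

For each rule $\rho$, obtain a linear term $l^\circ$ from $l$ by keeping the first occurrence of each variable and replacing later occurrences by distinct fresh copies. Let $\rho^\circ$ be the rule $l^\circ\to r$. Extend each substitution $\tau$ on the variables of $l$ to $\tau^\circ$ by giving each copy the value of its original. Define
$$L=\{(\rho^\circ,\sigma):\ \sigma=_\beta\tau^\circ\text{ for some }(\rho,\tau)\in B_{i+1}\}.$$
This is a linear system, since $=_\beta$ and $B_{i+1}$ are closed under substitution. It is stable under β by construction, and every $B_{i+1}$-step is an $L$-step. Applying Lemma 5 to $t\to_L u$ and $t\twoheadrightarrow_\beta\operatorname{nf}(t)$ gives a term $v$ with
$$\operatorname{nf}(t)\twoheadrightarrow_L v\qquad\text{and}\qquad u\twoheadrightarrow_\beta v .$$
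It now suffices to show that *an $L$-step from a term of $N$ is an $R_{i+1}$-step and stays in $N$*. Then $v\in N$, so $v=\operatorname{nf}(u)$, and we are done.

Consider such a step $C[l^\circ\sigma]\to_L C[r\sigma]$, with $\sigma=_\beta\tau^\circ$ and $(\rho,\tau)\in B_{i+1}$. The values of $\sigma$ lie in $N$, so $C[r\sigma]\in N$ by (N1) and (N2).

The values of $\sigma$ on a variable and on its copies are β-convertible normal forms, hence equal. Thus $l^\circ\sigma=l\sigma$.

Finally, let $d=c$ be a condition of $\rho$. The terms $d\tau$ and $c\tau$ have a common $(\beta\cup B_i)$-reduct $w$. By (N1), they lie in $\mathcal{AN}$, with normal forms $d\sigma$ and $c\sigma$. The induction hypothesis gives $d\sigma\twoheadrightarrow_{R_i}\operatorname{nf}(w)$ and $c\sigma\twoheadrightarrow_{R_i}\operatorname{nf}(w)$. So the step is an $R_{i+1}$-step. ∎

*Proof of Theorem 1.* Let $u$ and $v$ be $(\beta\cup B)$-reducts of $t\in\mathcal{AN}$. By Lemma 6, with $i$ large enough, $\operatorname{nf}(u)$ and $\operatorname{nf}(v)$ are $R$-reducts of $\operatorname{nf}(t)\in N$. They are therefore $R$-joinable, so $u\downarrow_{\beta\cup R}v$. Since $R\subseteq B$, this proves both assertions. ∎

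## 4. Proof of Theorem 3

We show by induction that each $R_i$ commutes with β. This is trivial for $i=0$. For the induction step, Lemma 5 reduces the claim to stability of $R_{i+1}$ under β.

Let $(\rho,\sigma)\in R_{i+1}$ and $\sigma\twoheadrightarrow_\beta\sigma'$. For each condition $d=c$ of $\rho$, the terms $d\sigma$ and $c$ have a common $R_i$-reduct $v$, which is β-normal by hypothesis. Since $d\sigma\twoheadrightarrow_\beta d\sigma'$, commutation at level $i$ gives $d\sigma'\twoheadrightarrow_{R_i}v$. Hence $(\rho,\sigma')\in R_{i+1}$.

Thus $R$ commutes with β. If $R$ is confluent on an admissible set $S$, then ${\twoheadrightarrow_\beta}\cup{\twoheadrightarrow_R}$ has the diamond property on $S$. So $\beta\cup R$ is confluent on $S$. This last step is the Hindley–Rosen argument. ∎

## 5. Proof of Theorem 2

Assume the hypotheses of Theorem 2. In this section, $\to$, $\twoheadrightarrow$ and $\downarrow$ without subscripts refer to $\beta\cup R$. We will show that the two ends of every $B$-step in $S$ are joinable by $\to$.

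The rules contain no λ, so reducts of λ-free terms are λ-free. The conditions tested in rewriting such terms are also λ-free. Induction on $i$ therefore gives:

**(F1)** Every $(\beta\cup B_i)$-reduction from a λ-free term is an $R_i$-reduction.

Theorem 3 applies, so $\to$ is confluent on $S$ and $\downarrow$ is transitive on $S$. Below, $c$ always denotes the right side of a condition.

**(F2)** If $s\in S$, $s\downarrow_R c$ and $s\twoheadrightarrow s'$, then $s'\downarrow_R c$.

For an $R$-step, (F2) follows from confluence of $R$ on $S$. For a β-step it follows from commutation, because the $R$-reducts of $c$ are β-normal.

### Reducing aliens in advance

Call a term an *alien* unless it has the form $f\,t_1\dots t_k$ with $k\le\operatorname{ar}(f)$. A *reducer* is a map $\varphi:S\to S$ obtained by choosing a $\twoheadrightarrow$-reduct $\varphi(u)$ for each alien $u\in S$ and extending by
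$$\varphi(f\,t_1\dots t_k)=f\,\varphi(t_1)\dots\varphi(t_k)\qquad(k\le\operatorname{ar}(f)).$$
Then $t\twoheadrightarrow\varphi(t)$ for every $t\in S$. Write $\sigma^\varphi$ for the substitution $x\mapsto\varphi(\sigma(x))$. By induction on $p$,
$$\varphi(p\sigma)=p\,\sigma^\varphi\qquad\text{if $p$ is first-order and }p\sigma\in S.\tag{2}$$

Write $\varphi\le\psi$ if $\varphi(t)\twoheadrightarrow\psi(t)$ for all $t\in S$. It suffices to check this on aliens. By confluence on $S$, any finitely many reducers therefore have a common upper bound.

**Lemma 7.** If $s\in S$ and $s\twoheadrightarrow t\downarrow_R c$, then $\varphi(s)\downarrow_R c$ for some reducer $\varphi$.

*Proof.* We use induction on the length of $s\twoheadrightarrow t$. For length zero, take the identity. Otherwise let $s\to s'$ be the first step. By induction, $\varphi(s')\downarrow_R c$ for some reducer $\varphi$.

A step from a non-alien $f\,t_1\dots t_k$ is either an $R$-step at the root or a step inside some $t_j$, because a proper prefix has too few arguments to be a redex. Descend from the root of $s$ towards the contracted redex, stopping at that redex or at the first alien. This gives
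$$s=C[u],\qquad s'=C[u'],\qquad u\to u',$$
where $C$ is a nest of layers $f\,t_1\dots\square\dots t_k$ with $k\le\operatorname{ar}(f)$. Let $C^\varphi$ be $C$ with $\varphi$ applied to the side arguments of every layer. Then
$$\varphi(s)=C^\varphi[\varphi(u)],\qquad \varphi(s')=C^\varphi[\varphi(u')].$$

*Case 1: $u=l\sigma$ and $u'=r\sigma$, with $(\rho,\sigma)\in R$.* For each condition $d_j=c_j$ of $\rho$ we have $d_j\sigma\in S$, so (F2) gives $d_j\sigma^\varphi\downarrow_R c_j$. Thus $(\rho,\sigma^\varphi)\in R$, and $\varphi(u)\to_R\varphi(u')$ by (2). Hence $\varphi(s)\to_R\varphi(s')\downarrow_R c$, and $\varphi$ works for $s$.

*Case 2: $u$ is an alien.* Both $\varphi(u)$ and $\varphi(u')$ are reducts of $u$, so they have a common reduct $w$. Let $\psi$ be the reducer that sends $u$ to $w$ and agrees with $\varphi$ on all other aliens. Then $\varphi\le\psi$, so
$$\varphi(s')=C^\varphi[\varphi(u')]\twoheadrightarrow C^\psi[w]=\psi(s).$$
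By (F2), $\psi(s)\downarrow_R c$. ∎

*Proof of Theorem 2.* We show by induction on $i$ that
$$t\in S\ \text{ and }\ t\twoheadrightarrow_{\beta\cup B_i}u\quad\text{imply}\quad t\downarrow u.\tag{3}$$
The case $i=0$ is trivial. The set $S$ is closed under subterms and under $\beta\cup B$, and $\downarrow$ is transitive on $S$ and closed under contexts. So for the induction step it suffices to prove $l\sigma\downarrow r\sigma$ when $(\rho,\sigma)\in B_{i+1}$ and $l\sigma\in S$.

Let $d=c$ be a condition of $\rho$. The terms $d\sigma\in S$ and $c$ have a common $(\beta\cup B_i)$-reduct $v\in S$. By (F1), $c\twoheadrightarrow_R v$. By the induction hypothesis, $d\sigma$ and $v$ have a common $\to$-reduct $w$, and $w\downarrow_R c$ by (F2). Lemma 7 gives a reducer $\varphi$ with $\varphi(d\sigma)\downarrow_R c$.

Passing to an upper bound and using (F2), we may take the same $\varphi$ for all conditions of $\rho$. By (2), $(\rho,\sigma^\varphi)\in R$. Therefore
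$$l\sigma\ \twoheadrightarrow\ l\sigma^\varphi\ \to_R\ r\sigma^\varphi\ \twoheadleftarrow\ r\sigma,$$
which proves (3).

If $u$ and $v$ are $(\beta\cup B)$-reducts of $t\in S$, then $u\downarrow t\downarrow v$ by (3), and hence $u\downarrow v$. Since $R\subseteq B$, the theorem follows. ∎

**Remark.** The proof in [1] turns every $(\beta\cup B)$-reduction into one of the shape $\twoheadrightarrow_\beta\,\twoheadrightarrow_R\,\twoheadleftarrow_\beta$. This is impossible on arbitrary terms. Take the rules
$$\mathsf{id}\,x\to x,\qquad x=\mathsf b\ \supset\ \mathsf g\,x\to\mathsf e .$$
The term $\mathsf g\,(\mathsf{id}\,(\lambda y.y)\,\mathsf b)$ is β-normal and $B$-reduces to $\mathsf e$, but it does not $R$-reduce to $\mathsf e$. A reducer may use both kinds of steps inside an alien, so it can send $\mathsf{id}\,(\lambda y.y)\,\mathsf b$ to $\mathsf b$. This is why our proof needs no arity hypothesis on terms. The arity hypothesis on *rules* cannot be dropped [1, Example 5.2].

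## 6. Proof of Theorem 4

Put $T_i=\beta\cup B_i$, a linear system. The right sides of conditions are closed $(\beta\cup B)$-normal forms. So $(\rho,\sigma)\in B_i$ exactly when $i>0$ and $d\sigma\twoheadrightarrow_{T_{i-1}}c$ for every condition $d=c$ of $\rho$.

We show that $T_i$ and $T_j$ commute by induction on $2^i+2^j$, checking the hypotheses of Lemma 5.

*Stability.* Let $(\rho,\sigma)\in B_i$ and $\sigma\twoheadrightarrow_{T_j}\sigma'$. For each condition $d=c$, we have $d\sigma\twoheadrightarrow_{T_{i-1}}c$ and $d\sigma\twoheadrightarrow_{T_j}d\sigma'$. By induction, $T_{i-1}$ commutes with $T_j$. As $c$ is normal, $d\sigma'\twoheadrightarrow_{T_{i-1}}c$. Hence $(\rho,\sigma')\in B_i$. The other direction is symmetric.

*No overlap.* Suppose that an instance in $B_i$ overlaps one in $B_j$. Then $i,j>0$. Put $h=\max(i,j)-1$. Since $2^h+2^h<2^i+2^j$, the relation $T_h$ is confluent by induction.

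Rename the two rules apart. Their substitutions together unify two λ-free terms, so they factor through the most general unifier. (This is first-order unification, with abstractions treated as constants.) The overlap is thus an instance of a critical pair, and the left side of each instantiated condition $T_h$-reduces to its right side. By orthonormality, one term $T_h$-reduces to two distinct normal forms. This contradicts confluence of $T_h$.

Lemma 5 now shows that $T_i$ and $T_j$ commute. ∎
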